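\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\fo}{\mathfrak o}
\newcommand{\App}{\operatorname{App}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Apparent Singularities and Moduli of Connections]
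{Apparent Singularities as Birational Coordinates on the Moduli
Spaces of Connections over Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the apparent singularities of a meromorphic connection,
together with their dual parameters, are birational Darboux coordinates
in arbitrary rank and genus. The poles may be irregular, and their
exponents may have multiplicities. The connection is recovered from its
coordinates by solving a square system of linear equations.
We end with some remarks on irreducibility and rationality.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\begin{say}
Let $X$ be a smooth projective curve of genus $g$ over $\bC$, and let
$E$ be a vector bundle of rank $r\ge 2$ over $X$ with a meromorphic
connection $\nabla$. A cyclic section $s$ of $E$ turns $\nabla$ into a
scalar differential equation of order $r$. This equation has extra
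singular points $q_1,\dots,q_N$, the zeros of the Wronskian of $s$,
which are called apparent singularities (see [{\bf Oh}]). Each $q_i$
carries a dual parameter $p_i$. In rank two the $(q_i,p_i)$ are the
canonical coordinates of Okamoto ([{\bf Ok}]) and Iwasaki ([{\bf Iw}]).

If $\deg E=r(g-1)+1$, then one expects $s$ to be unique up to a scalar,
and $N$ to be half the dimension of the moduli space of connections.
Saito and Szab\'o proposed to use this section to obtain coordinates in
every rank and genus (see [{\bf KLSS}]). The problem is to decide
whether the $(q_i,p_i)$ determine the connection, and whether they are
Darboux coordinates. For Higgs bundles both statements follow from the
theory of spectral curves ([{\bf H}], [{\bf GNR}]). A connection has no
spectral curve, and the results known to us are the following. They use
normalizations slightly different from ours.
\end{say}

\begin{thm}[{[{\bf DM}], [{\bf KLSS}]}]\label{known}
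The apparent singularities and their duals are birational Darboux
coordinates when
\begin{enumerate}
\item $g=0$, the poles are simple, and the residues are generic with
distinct eigenvalues; or
\item $r=2$, and the polar parts are generic and unramified.
\end{enumerate}
\end{thm}

\begin{say}\label{types}
Our purpose is to solve the problem for all $r$ and $g$, and for a
larger class of poles. Let $z$ be a local coordinate. The polar part of
a connection $d+A\,dz$ is the class of $A\,dz$ modulo holomorphic
matrices. A \emph{type} is an orbit of polar parts under conjugation by
$GL_r(\bC[[z]])$. We allow two kinds of types.
\begin{enumerate}
\item[(R)] $A=z^{-m}(A_0+A_1z+\cdots)$, where $m\ge1$ and $A_0$ has a
cyclic vector. We put $w=mr(r-1)/2$.
\item[(D)] $A={\rm diag}(\nu_1,\dots,\nu_r)$, where
$\nu_a\in z^{-1}\bC[z^{-1}]$ and no difference $\nu_a-\nu_b$ is a
non-zero integral multiple of $1/z$. We let $o_{ab}$ be the pole order
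of $\nu_a-\nu_b$, with $o_{ab}=0$ if $\nu_a=\nu_b$, and we put
$w=\sum_{a<b}o_{ab}$.
\end{enumerate}
In both cases the orbit has dimension $2w$. Kind (R) includes resonant
simple poles and generic ramified irregular poles. In kind (D) the
$\nu_a$ may be repeated in any way.

Fix a finite set $T\subset X$ and a type $\fo_t$, with number $w_t$, at
each $t\in T$. Put
\begin{equation}\label{dN}
d=r(g-1)+1,\qquad N=r^2(g-1)+1+\sum_{t\in T}w_t,
\end{equation}
and assume the Fuchs relation $d+\sum_t\res\tr\fo_t=0$. Let $\cM$ be
the moduli space of the connections $(E,\nabla)$ of rank $r$ and degree
$d$ which are holomorphic outside $T$, have type $\fo_t$ at $t$, and
have only scalar endomorphisms. It is a smooth algebraic space of
dimension $2N$ with a symplectic form $\omega$ (see \ref{moduli}).
\end{say}

\begin{say}\label{app}
For $s\in H^0(E)$ the Wronskian
$$W=s\wedge\nabla s\wedge\dots\wedge\nabla^{r-1}s$$
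is a rational section of $\det E\otimes K^{r(r-1)/2}$. We shall see
that its pole order at $t$ is at most $w_t$. We call the triple
$(E,\nabla,s)$ \emph{good} if this order equals $w_t$ for every $t$ and
all the zeros of $W$ outside $T$ are simple. There are then $N$ such
zeros $q_1,\dots,q_N$. Let $\cM^0\subset\cM$ be the open subset where
$h^0(E)=1$ and a non-zero section gives a good triple.

Let $\nabla^rs+a_1\nabla^{r-1}s+\dots+a_rs=0$ be the equation of $s$ in
a local coordinate $z$ near $q_i$. The dual parameter is
\begin{equation}\label{pdef}
p_i=-\res_{q_i}a_2-\Bigl(a_1+\frac1{z-z(q_i)}\Bigr)(q_i).
\end{equation}
Under a change of coordinate $\tilde z=\phi(z)$ it obeys the rule
\begin{equation}\label{rule}
\phi'\,\tilde p=p-\bigl(r-\tfrac12\bigr)\phi''/\phi'
\end{equation}
(Lemma \ref{apparent}). This rule defines an affine line bundle $S$
over $X\setminus T$, and $dp\wedge dz$ is a symplectic form on the
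surface $S$. Let $S_N\subset\Sym^NS$ be the open subset of the cycles
whose points lie over distinct points of $X$. We obtain a morphism
$$\App\colon\cM^0\longrightarrow S_N,\qquad
(E,\nabla)\longmapsto\sum_i\,(q_i,p_i),$$
which involves no choices.
\end{say}

\begin{thm}\label{main}
{\rm(1)} The morphism $\App$ is an open immersion, and
$$\omega=\App^*\sum_{i=1}^N dp_i\wedge dq_i .$$

{\rm(2)} Assume the numerical condition \eqref{star}. It holds if
$g\ge2$; if $g=1$ and some type is not scalar; and if $g=0$, all the
types are of kind {\rm(R)}, and their pole orders add up to at least
$3$. Then $\cM^0$ is not empty. The image of $\App$ is the locus where
the system \eqref{system} of $rN$ linear equations in $rN$ unknowns has
non-zero determinant, and the inverse of $\App$ is obtained by solving
that system.
\end{thm}

\begin{cor}\label{birational}
The map $\App$ is a birational symplectic map from $\cM$ to $\Sym^NS$
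in each of the following cases:
\begin{enumerate}
\item $g\ge2$;
\item the poles are simple, the residues are semisimple with generic
eigenvalues, and \eqref{star} holds.
\end{enumerate}
Case {\rm(2)} includes generic residues with distinct eigenvalues
whenever $2g-2+\#T>0$.
\end{cor}

\begin{rem}
In the remaining cases of Theorem \ref{main} (2), where $g\le1$, we do
not prove that $\cM$ is irreducible. There the conclusion of the
corollary holds for the unique component of $\cM$ that meets $\cM^0$.
Other degrees are discussed in \ref{degrees}.
\end{rem}

\begin{say}
The proof has two ingredients. Near $q_i$ the bundle $E$ is an
elementary transformation of the bundle spanned by
$s,\dots,\nabla^{r-1}s$. Once $p_i$ is given, the regularity of $\nabla$
is a \emph{linear} condition on the scalar equation and on the direction
of this transformation. A linear system of this kind is also behind
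Theorem \ref{known}.

The second ingredient is the operation
$$\nabla\longmapsto\nabla+s\otimes\psi,\qquad\psi\in E^*\otimes K,$$
which is the state feedback of control theory (cf.\ [{\bf W}]). We show
that the $(q_i,p_i)$ are a complete set of invariants of a good triple
under this operation. Since $H^0(E^*\otimes K)=0$ on $\cM^0$, the map
$\App$ is injective. The same operation shows that the poles contribute
nothing to $\omega$.

We mention that scalar equations with repeated exponents are studied in
[{\bf Os}], and that the relation between equations and points on a
noncommutative surface is a theme of [{\bf OR}].
\end{say}

\begin{say}
In \S2 we recall the symplectic form and compute the effect of feedback
on the scalar equation. \S3 contains the local analysis. In \S4 we
describe the fibres of $\App$ and prove Theorem \ref{main} (1). In \S5
we construct the inverse map and prove Theorem \ref{main} (2). In \S6
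we deduce Corollary \ref{birational} and a rationality statement.
\end{say}

\begin{say}
The following notation is used throughout.

\noindent $K$ is the canonical bundle of $X$, and $E^*$ is the dual of $E$.

\noindent $O=\bC[[z]]$, $F=\bC((z))$ and $\partial=d/dz$.

\noindent When a coordinate $z$ is fixed, we omit $dz$ and write
$\nabla$ for $\nabla_\partial$.

\noindent For an endomorphism $U$ we write $\nabla U=[\nabla,U]$.
\end{say}

\section{Preliminaries}

\begin{say}\label{moduli}
We recall the standard deformation theory (cf.\ [{\bf B}], [{\bf In}],
[{\bf IS}]). The deformations of $(E,\nabla)$ with fixed types are
governed by the complex
$$\cK=\bigl[\End E\xrightarrow{\ \nabla\ }\cK^1\bigr],$$
where $\cK^1$ consists of the $\End E$-valued forms whose polar parts
are tangent to the orbits $\fo_t$. The Serre dual of $\cK$ is its
subcomplex
$$\bigl[\{U:\nabla U\text{ is holomorphic}\}\longrightarrow
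\End E\otimes K\bigr],$$
which is quasi-isomorphic to $\cK$. At a point of $\cM$ the spaces
$\mathbb H^0(\cK)$ and $\mathbb H^2(\cK)$ are therefore
one-dimensional. Obstructions are detected by the trace, and they vanish
because connections of rank one are unobstructed. So $\cM$ is smooth of
dimension $2-\chi(\cK)=2N$, and duality gives a non-degenerate form
$\omega$ on its tangent space $\mathbb H^1(\cK)$.

We shall use the expression of $\omega$ by residues. Take a first order
deformation with parameter $\tau$, and trivialize the deformation of $E$
at the generic point of $X$. The connection becomes $\nabla+\tau a$ with
$a$ rational. At each $x\in X$ choose a formal Laurent endomorphism
$U_x$ such that $1+\tau U_x$ carries the lattice $E$ to the deformed
lattice and $a+\nabla U_x$ is holomorphic at $x$. This is possible at
the points of $T$ because the types are fixed. For two tangent vectors
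$(a,U)$ and $(a',U')$,
\begin{equation}\label{omega}
\omega=\sum_{x\in X}\res_x\tr\bigl(U'_xa-U_x(a'+\nabla U'_x)\bigr).
\end{equation}
This formula also fixes the sign of $\omega$.
\end{say}

\begin{say}\label{cyclic}
Let $(V,\nabla)$ be a connection of rank $r$ over $\bC(X)$ or over $F$,
and let $s\in V$. Put $f_j=\nabla^js$. The vector $s$ is \emph{cyclic}
if $f_0,\dots,f_{r-1}$ is a basis of $V$. In that case we let $V_j$ be
the span of $f_0,\dots,f_{j-1}$. The \emph{operator} of $(V,\nabla,s)$
is the unique
$$P=\partial^r+a_1\partial^{r-1}+\dots+a_r\quad\text{with}\quad
P(\nabla)s=0 .$$
If $\cD$ is the ring of differential operators over the field, then
$(V,\nabla,s)\cong(\cD/\cD P,\partial,1)$, and the isomorphism is
unique. Every monic $P$ of order $r$ occurs.

Intrinsically, $P$ is a rational differential operator from $\cO_X$ to
$K^r$ with symbol $1$. The difference of two such operators is a
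rational section of the bundle $\cW_0$ of operators $\cO_X\to K^r$ of
order less than $r$. We denote the coefficients of such a section again
by $a_1,\dots,a_r$, and we filter $\cW_0$ by the conditions
$a_1=\dots=a_{j-1}=0$. The coefficient $a_j$ identifies the $j$-th
graded piece with $K^j$.

Since $\nabla W=-a_1W$, the form $-a_1dz$ defines a rational connection
on $K^{-r(r-1)/2}$. Hence every $P$ over $\bC(X)$ satisfies
\begin{equation}\label{fuchs}
\sum_{x\in X}\res_xa_1=-r(r-1)(g-1).
\end{equation}
If $A$ is the matrix of $\nabla$ in a basis of a lattice, and $\ord W$
is measured in that lattice, the same identity gives
\begin{equation}\label{resa1}
\res a_1=-\ord W-\res\tr A .
\end{equation}
\end{say}

\begin{lem}\label{feedback}
Let $s$ be cyclic for $(V,\nabla)$. For $\psi\in V^*$ put
$\nabla^\psi=\nabla+s\otimes\psi$.
\begin{enumerate}
\item $(\nabla^\psi)^js-f_j\in V_j$ for $0\le j<r$. In particular $s$
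is cyclic for $\nabla^\psi$, with the same flag and the same Wronskian.
\item Let $P^\psi$ be the operator of $(V,\nabla^\psi,s)$. The map
$\Phi(\psi)=P^\psi-P$ is a $\bC$-linear differential operator in $\psi$.
If $\psi$ vanishes on $V_{j-1}$, then the coefficients of $\Phi(\psi)$
satisfy $a_1=\dots=a_{j-1}=0$ and $a_j=-\psi(f_{j-1})$.
\item $\Phi$ is a bijection from $V^*$ onto the space of operators of
order less than $r$, and its inverse is a differential operator.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows by induction on $j$. For (2), let $u$ be a function. There
is a unique vector $v(u)=\sum v_jf_j$ such that $v_{r-1}=u$ and
$\nabla v(u)\in V_1$, since the last condition reads
$v_{j-1}=a_{r-j}u-\partial v_j$ for $1\le j<r$. With $a_0=1$ we find
$$v_{r-1-k}=\sum_{i=0}^k(-\partial)^{k-i}(a_iu),\qquad
\nabla v(u)=-(P^\dagger u)\,s,$$
where $P^\dagger$ is the formal adjoint of $P$. By (1), the conditions
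that define $v(u)$ are the same for $\nabla$ and for $\nabla^\psi$.
Therefore
$$\Phi(\psi)^\dagger u=-\psi(v(u)).$$
The operator $u\mapsto v_{j-1}$ has leading term $(-\partial)^{r-j}$,
and (2) follows. By (2) the map $\Phi$ is triangular, and its diagonal
entries are invertible operators of order zero. This gives (3).
\end{proof}

\begin{say}\label{index}
A \emph{local triple} $(E,\nabla,s)$ consists of a free $O$-module $E$
of rank $r$, a connection on $V=E\otimes F$, and a cyclic vector
$s\in E$. Put $E_j=E\cap V_j$, and let $d_j$ be the pole order of
$f_{j-1}$ with respect to the lattice $E_j/E_{j-1}$. Then
$\sum_jd_j=-\ord W$.

We identify the operators of order less than $r$ with $F^r$ by their
coefficients. If $L$ is a $\bC$-subspace with
$z^MO^r\subset L\subset z^{-M}O^r$, we put
$$\ind L=\dim(L/z^MO^r)-rM .$$
By Lemma \ref{feedback}, $\Phi(E^*)$ is such a subspace, and its graded
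pieces are $z^{-d_j}O$. Thus
\begin{equation}\label{ind}
\ind\Phi(E^*)=-\ord W .
\end{equation}
\end{say}

\section{Elementary transformations and local triples}

We first describe a local triple at an apparent singularity, and then at
a pole. In each case the triples that occur form a single orbit under
holomorphic feedback.

\begin{lem}\label{apparent}
Let $p\in\bC$. A monic operator $P$ over $F$ is the operator of a local
triple with $\nabla$ holomorphic, $\ord W=1$ and dual parameter $p$ if
and only if there are constants $c_0=1,c_1,\dots,c_{r-1},c_r=0$ with
\begin{equation}\label{local}
a_j\equiv c_j-\Bigl(\frac1z+p\Bigr)c_{j-1}\pmod{zO},\qquad 1\le j\le r .
\end{equation}
The lattice $E$ then has the basis $f_0,\dots,f_{r-2},e$, where
\begin{equation}\label{e}
e=\frac1z\bigl(f_{r-1}+c_1f_{r-2}+\dots+c_{r-1}f_0\bigr).
\end{equation}
The parameter $p$ obeys the rule \eqref{rule}, and it does not change
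when $\nabla$ is replaced by $\nabla^\psi$ with $\psi\in E^*$.
\end{lem}

\begin{proof}
Suppose that $\nabla$ is holomorphic and $\ord W=1$. Then
$\nabla W=f_0\wedge\dots\wedge f_{r-2}\wedge f_r$ is non-zero at the
origin. So $f_0,\dots,f_{r-2}$ are independent there, and $E$ has a basis
of the stated form for unique constants $c_j$.

Now take any $P$ and any constants $c_j$, and define $E$ by this basis.
The connection is holomorphic if and only if $\nabla e\in E$. With
$\pi=c_1-a_1$ we have
\begin{align*}
z\nabla e&=\sum_{j=1}^r(c_j-a_j)f_{r-j}-e\\
&=(z\pi-1)e+\sum_{j=2}^r(c_j-a_j-\pi c_{j-1})f_{r-j}.
\end{align*}
Hence $\nabla e\in E$ if and only if $\pi\equiv1/z+p\pmod{zO}$ for some
constant $p$ and \eqref{local} holds with this $p$. In that case
$c_1=-\res a_2$, so $p$ is the number \eqref{pdef}.

Let $\epsilon\in E^*$ vanish on $E_{r-1}$ and take the value $1$ on $e$.
The computation shows that
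\begin{equation}\label{peps}
p=\epsilon(\nabla e)(0).
\end{equation}
Since $\epsilon(\nabla E_{r-1})\subset zO$, the right side depends only
on the class of $e$ in $E/E_{r-1}$, which is that of $f_{r-1}/z$.
Feedback preserves this class, and $\epsilon(s)=0$, so it preserves $p$.
A change of coordinate $\tilde z=\phi(z)$ with $\phi(0)=0$ multiplies
the class by $(\phi')^{1-r}z/\phi$. The logarithmic derivative of this
function at $0$ is $(\frac12-r)\phi''/\phi'$, which gives \eqref{rule}.
\end{proof}

\begin{say}\label{solve}
For types of kind (D) we need an elementary fact. Let
$\nu\in z^{-1}\bC[z^{-1}]$ have pole order $o\ge1$, and suppose that
$\nu\notin\mathbb Z\cdot z^{-1}$. Then $z^o(\partial+\nu)$ is bijective
on $z^kO$ for every $k\ge0$, because it is triangular on the monomials
with non-zero diagonal entries.
\end{say}

\begin{lem}\label{formal}
A connection on $O^r$ of type $\nu={\rm diag}(\nu_a)$, of kind
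{\rm(D)}, is isomorphic over $O$ to $\partial+\nu$. Every automorphism
of $(F^r,\partial+\nu)$ preserves $O^r$.
\end{lem}

\begin{proof}
Suppose that the matrix of the connection is $\nu+B$, where the entries
of $B$ lie in $z^kO$, $k\ge0$. By \ref{solve}, or by integration when
$\nu_a=\nu_b$, there is a matrix $u$ with entries in $z^{k+1}O$ such that
$\partial u+[\nu,u]=-B$. The gauge transformation $1+u$ replaces $B$ by
$(1+u)^{-1}Bu$, whose entries lie in $z^{k+1}O$. The iteration converges.

The entries of an automorphism satisfy
$(\partial+\nu_a-\nu_b)u_{ab}=0$. They are constant if $\nu_a=\nu_b$,
and zero otherwise.
\end{proof}

\begin{lem}\label{wronskian}
Let $\nu_1,\dots,\nu_n$ satisfy the condition in {\rm(D)}. For
$s_1,\dots,s_n\in O$, the pole order of
$$W_\nu(s_1,\dots,s_n)=
\det\bigl((\partial+\nu_a)^js_a\bigr)_{0\le j<n,\ 1\le a\le n}$$
is at most $\sum_{a<b}o_{ab}$, and this bound is attained. When it is
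attained, for each $a$ there is a $b$ with $\nu_b=\nu_a$ and
$s_b(0)\ne0$.
\end{lem}

\begin{proof}
Suppose that we add integral multiples of $1/z$ to the $\nu_a$, the same
multiple to equal $\nu_a$. This changes neither the condition in (D) nor
the numbers $o_{ab}$.

We argue by induction on $n$, the case $n=1$ being trivial. As $W_\nu$
is $\bC$-linear in $s_1$, we may assume that $s_1$ is a unit. For
$a\ge2$ put
$$\tilde\nu_a=\nu_a-\nu_1-\frac{o_{1a}}z,\qquad
\tilde s_a=z^{o_{1a}}(\partial+\nu_a-\nu_1)(s_a/s_1)\in O .$$
Ordinary Wronskians satisfy
${\rm Wr}(y_1,\dots,y_n)=y_1^n\,{\rm Wr}((y_2/y_1)',\dots,(y_n/y_1)')$.
For $y_a=s_a\exp\int\nu_a$ this gives
$$W_\nu(s_1,\dots,s_n)=s_1^n\,z^{-\sum_ao_{1a}}\,
W_{\tilde\nu}(\tilde s_2,\dots,\tilde s_n).$$
The bound follows. It is attained because $s_a\mapsto\tilde s_a$ maps
$O$ onto $O$, by \ref{solve} or by integration.

Finally, suppose that $z$ divides $s_b$ for all $b$ with $\nu_b=\nu_a$.
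Divide these $s_b$ by $z$ and add $1/z$ to these $\nu_b$. This divides
$W_\nu$ by a positive power of $z$, so the bound was not attained.
\end{proof}

\begin{say}\label{poleorder}
It follows that the Wronskian of a local triple of type $\fo$ has pole
order at most $w$, and that the value $w$ occurs. For kind (D) we use
Lemmas \ref{formal} and \ref{wronskian}. For kind (R), the operator
$\theta=z^m\nabla$ preserves $E$, and
$$s\wedge\theta s\wedge\dots\wedge\theta^{r-1}s=z^wW .$$
The pole order equals $w$ exactly when
$s,\theta s,\dots,\theta^{r-1}s$ is a basis of $E$, that is, when $s(0)$
is a cyclic vector of $A_0$.
\end{say}

\begin{defn}
The class $\cC(\fo)$ consists of the local triples of type $\fo$ with
$\ord W=-w$. The class $\cC_p$ consists of the local triples with
$\nabla$ holomorphic, $\ord W=1$ and dual parameter $p$.
\end{defn}

Thus a good triple belongs to $\cC(\fo_t)$ at $t$, and to $\cC_{p_i}$ at
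$q_i$. At every other point it belongs to $\cC(0)$, where $0$ is the
zero type, of kind (D). The operators of $\cC(0)$ are those with
holomorphic coefficients.

\begin{prop}\label{orbit}
Let $\cC$ be one of these classes, and let $(E,\nabla,s)\in\cC$ have
operator $P$.
\begin{enumerate}
\item A member of $\cC$ is determined up to isomorphism by its operator.
\item The members of $\cC$ are, up to isomorphism, the triples
$(E,\nabla^\psi,s)$ with $\psi\in E^*$. Their operators form the affine
space $P+\Phi(E^*)$.
\item If $\cC=\cC(\fo)$, then $\Phi(E^*)$ is an $O$-submodule of $F^r$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{feedback} and \ref{apparent}, the triples
$(E,\nabla^\psi,s)$ with $\psi\in E^*$ belong to $\cC$. In each case we
shall prove (1) and find a subspace $L$ with $\ind L=-\ord W$ such that
all the operators of $\cC$ lie in $P+L$. Then $\Phi(E^*)\subset L$, and
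\eqref{ind} forces equality. This gives (2). In the first two cases $L$
is an $O$-module, which gives (3).

\emph{Kind} (R). By \ref{poleorder} the lattice is spanned by the
$\theta^js$, so (1) holds. Write $\vartheta=z^m\partial$ and
$$z^{mr}P=\vartheta^r+b_1\vartheta^{r-1}+\dots+b_r,\qquad b_j\in O .$$
The operator $\theta$ acts $O$-linearly on $E/z^mE$. Modulo $z^m$, the
$b_j$ are the coefficients of its characteristic polynomial, which
depends only on $\fo$. So we take
$L=\bigoplus_{j=1}^r z^{m-mr}O\,\vartheta^{r-j}$. Its graded pieces are
$z^{-m(j-1)}O$, and $\ind L=w$.

\emph{Kind} (D). By Lemma \ref{formal} we may assume that every member
has the form $(O^r,\partial+\nu,s')$, and (1) holds. Let $P'$ be the
operator of such a member. For $y\in O$ we have
$$P'(\partial+\nu_a)\,y=
\frac{W_{(\nu_1,\dots,\nu_r,\nu_a)}(s'_1,\dots,s'_r,y)}
{W_\nu(s'_1,\dots,s'_r)},$$
as one sees by expanding the numerator along its last column. By Lemma
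\ref{wronskian}, with $n=r+1$, this has pole order at most
$k_a=\sum_bo_{ab}$. Hence $(P'-P)(\nabla)s=P'(\nabla)s$ lies in
$\Lambda=\bigoplus_az^{-k_a}O$. We take
$$L=\{R\in F^r: R(\nabla)s\in\Lambda\}.$$
The map $R\mapsto R(\nabla)s$ is $F$-linear with determinant $\pm W$.
Therefore $\ind L=\sum_ak_a+\ord W=2w-w=w$.

\emph{The class} $\cC_p$. By \eqref{local} we have
$c_j=-\res a_{j+1}$, so \eqref{e} gives (1). Let $L$ be the space of the
$(a_j)$ that satisfy \eqref{local} for some constants with $c_0=c_r=0$.
It contains $zO^r$ with codimension $r-1$, so $\ind L=-1$.
\end{proof}

\begin{cor}\label{dj}
The numbers $d_j$ are the same for all the members of $\cC(\fo)$, and
$$0=d_1\le d_2\le\dots\le d_r,\qquad\textstyle\sum_jd_j=w .$$
For kind {\rm(R)} we have $d_j=m(j-1)$. If $\fo$ is not scalar, then
$d_2\ge1$.
\end{cor}

\begin{proof}
Feedback does not change the $d_j$, which gives the first assertion.
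Kind (R) follows from \ref{poleorder}. Consider kind (D). By Lemma
\ref{wronskian}, $s(0)\ne0$, so $d_1=0$. If $\fo$ is not scalar, the
same lemma gives $a,b$ such that $\nu_a\ne\nu_b$ and $s_a,s_b$ are
units. Then $s\wedge\nabla s$ has a pole, so $d_2\ge1$.

Suppose that $d_{j+1}<d_j$. Then the linear map
$E_j/E_{j-1}\to E_{j+1}/E_j$ induced by $\nabla$ vanishes at the origin.
Take a basis $e_1,\dots,e_r$ of $E$ adapted to the flag, and add to
$\nabla$ the endomorphism that sends $e_j$ to $e_{j+1}$ and the other
$e_i$ to $0$. The type and the flag are unchanged. The induced map above
becomes an isomorphism, and the other induced maps are unchanged. So the
pole order of $W$ increases, contrary to \ref{poleorder}.
\end{proof}

\section{The action of $H^0(E^*\otimes K)$ and the symplectic form}

The cycle $\sum(q_i,p_i)\in S_N$ is defined for every good triple,
whether or not $h^0(E)=1$.

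\begin{prop}\label{fibres}
Let $(E,\nabla,s)$ be a good triple. The good triples with the same
cycle are, up to isomorphism, the triples $(E,\nabla^\psi,s)$ with
$\psi\in H^0(E^*\otimes K)$. Different $\psi$ give different operators.
\end{prop}

\begin{proof}
These triples are good and have the same cycle, by Proposition
\ref{orbit}. Their operators are different since $\Phi$ is injective.

Let $(E',\nabla',s')$ be a good triple with the same cycle, and let $P'$
be its operator. By Lemma \ref{feedback} there is a rational section
$\psi$ of $E^*\otimes K$ with $P^\psi=P'$. At any point $x\in X$ the two
given triples belong to the same class. By Proposition \ref{orbit} (2)
and the injectivity of $\Phi$ over $F$, the section $\psi$ is
holomorphic at $x$. Now $(E,\nabla^\psi,s)$ and $(E',\nabla',s')$ have
the same operator, so they are isomorphic over $\bC(X)$. By Proposition
\ref{orbit} (1), this isomorphism identifies the lattices at every point.
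\end{proof}

\begin{cor}\label{injective}
The map $\App\colon\cM^0\to S_N$ is injective.
\end{cor}

\begin{proof}
We have $\chi(E)=1$. So $h^0(E)=1$ implies $h^0(E^*\otimes K)=0$.
\end{proof}

\begin{prop}\label{darboux}
On $\cM^0$ we have $\omega=\sum_idp_i\wedge dq_i$.
\end{prop}

\begin{proof}
Since $H^1(E)=0$, the section $s$ extends to every deformation of a
point of $\cM^0$. We trivialize the deformation at the generic point of
$X$ by the basis $f_0,\dots,f_{r-1}$. Write $\delta$ and $\delta'$ for
the derivatives along two tangent vectors. In \eqref{omega} we then have
$$a|_{V_{r-1}}=0,\qquad a(f_{r-1})=-\sum_j\delta a_j\,f_{r-j},$$
and similarly for $a'$. Outside $T\cup\{q_i\}$ we take $U_x=U'_x=0$.

Let $t\in T$, and represent $\delta$ by a holomorphic arc with parameter
$\tau$. By Proposition \ref{orbit}, the local triple at $t$ is
isomorphic to $(E,\nabla^{\psi_\tau},s)$, where
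$\psi_\tau=\Phi^{-1}(P_\tau-P)\in E^*$. The isomorphism sends
$(\nabla^{\psi_\tau})^js$ to $f_j$. We take for $U_t$ its derivative at
$\tau=0$. By Lemma \ref{feedback} (1),
$$U_ts=0,\qquad U_tV\subset V_{r-1},\qquad
a+\nabla U_t=s\otimes\delta\psi .$$
The same holds for $\delta'$. Hence $aU'_t=0$ and
$U_t(a'+\nabla U'_t)=0$, and $t$ contributes nothing to \eqref{omega}.

Let $(q,p)$ be one of the $(q_i,p_i)$. Fix a coordinate $z$ that does
not depend on the deformation, and put $y=z-q$. The lattice has the
basis $f_0,\dots,f_{r-2},e$ of \eqref{e}, with $y$ in place of $z$. So we
can take $U=\delta e\otimes\epsilon$, where $\epsilon$ is as in
\eqref{peps} and
$$\delta e=h\,e+\frac1y\sum_{j=1}^{r-1}\delta c_j\,f_{r-1-j},\qquad
h=\frac{\delta q}y .$$
Define $U'$ and $h'$ in the same way. By \eqref{local},
$a_1=-1/y+\alpha+\beta y+\cdots$ with $\alpha=c_1-p$. Thus
$$\delta a_1=-\frac{\delta q}{y^2}+\delta\alpha-\beta\,\delta q+\cdots .$$
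We have $\tr(Ua')=-h\,\delta'a_1$ and $\tr(U'a)=-h'\,\delta a_1$. Hence
\begin{equation}\label{first}
\res\tr(U'a-Ua')=\delta q\,\delta'\alpha-\delta'q\,\delta\alpha .
\end{equation}
Next, $(\nabla\epsilon)(f_{r-2})=-\epsilon(f_{r-1})=-y$, and
$(\nabla\epsilon)(f_j)=0$ for $j<r-2$. So
$(\nabla\epsilon)(\delta e)=-h\,\epsilon(\nabla e)-\delta c_1$, and
\begin{align*}
\tr(U\nabla U')
&=h\,\epsilon(\nabla\delta'e)+h'\,(\nabla\epsilon)(\delta e)\\
&=h\,\partial h'-h\,(\nabla\epsilon)(\delta'e)
  +h'\,(\nabla\epsilon)(\delta e)\\
&=h\,\partial h'+h\,\delta'c_1-h'\,\delta c_1 .
\end{align*}
The residue of this function is
$\delta q\,\delta'c_1-\delta'q\,\delta c_1$. Subtracting it from
\eqref{first}, we find that $q$ contributes
$dq\wedge d(\alpha-c_1)=dp\wedge dq$.
\end{proof}

\begin{say}
\emph{Proof of Theorem \ref{main}} (1). Both $\cM^0$ and $S_N$ are
smooth of dimension $2N$. By Proposition \ref{darboux} and the
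non-degeneracy of $\omega$, the map $\App$ is \'etale. It is injective
by Corollary \ref{injective}, so it is an open immersion.\qed
\end{say}

\section{A birational model for $\cM$}

In this section we construct a connection from a general point of $S_N$.

\begin{say}
Let $d_{t,j}$ be the numbers of Corollary \ref{dj} for the type $\fo_t$,
and put $D_j=\sum_td_{t,j}\,t$. These are effective divisors, and
$D_1=0$. The condition in Theorem \ref{main} (2) is
\begin{equation}\label{star}
\deg K^j(D_j)>2g-2\qquad\text{for }2\le j\le r .
\end{equation}
By Corollary \ref{dj} it holds in the three cases listed there. We
assume it from now on.

By Proposition \ref{orbit}, the operators of $\cC(\fo_t)$ form a coset
$P_t+L_t$ of an $O$-lattice $L_t$. Let $\cW$ be the vector bundle that
equals $\cW_0$ outside $T$ and has the lattice $L_t$ at $t$. It has a
filtration
$$\cW=\cW^1\supset\cW^2\supset\dots\supset\cW^{r+1}=0,\qquad
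\cW^j/\cW^{j+1}=K^j(D_j).$$
By \eqref{star}, $H^1(\cW^j)=0$ for $j\ge2$. So Riemann--Roch gives
\begin{equation}\label{count}
h^0(\cW)=\sum_{j=1}^rh^0(K^j(D_j))
=1+\sum_{j=1}^r\bigl((2j-1)(g-1)+\deg D_j\bigr)=N .
\end{equation}
\end{say}

\begin{lem}\label{affine}
Let $Q=q_1+\dots+q_N$ be a reduced divisor in $X\setminus T$. Let
$\mathcal A_Q$ be the set of the monic operators of order $r$ over
$\bC(X)$ such that
\begin{enumerate}
\item $P\in P_t+L_t$ at every $t\in T$;
\item at every $q_i$ the coefficients have at most simple poles, and
$\res_{q_i}a_1=-1$;
\item the coefficients are holomorphic elsewhere.
\end{enumerate}
Then $\mathcal A_Q$ is a non-empty affine space of dimension $rN$.
\end{lem}

\begin{proof}
The conditions define a torsor under the bundle $\cW'=\cW+\cW^2(Q)$. The
coefficient $a_1$ gives an isomorphism $H^1(\cW')\cong H^1(K)$. So the
torsor is trivial if and only if the prescribed residues of $a_1$
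satisfy \eqref{fuchs}. By \eqref{resa1}, \eqref{dN} and the Fuchs
relation, their sum is
$$-N+\sum_t(w_t-\res\tr\fo_t)=-r^2(g-1)-1+d=-r(r-1)(g-1),$$
as required. Finally, $h^0(\cW')=h^0(\cW)+(r-1)N=rN$, because
$H^1(\cW^2)=0$.
\end{proof}

\begin{say}\label{construct}
Fix a point $\sum(q_i,p_i)$ of $S_N$, and a coordinate $z$ centred at
each $q_i$. For $P\in\mathcal A_Q$ write
$a_j=\rho_{ij}/z+\alpha_{ij}+\cdots$ at $q_i$. Thus $\rho_{i1}=-1$, and
we put $\rho_{i,r+1}=0$. Eliminating the $c_j$ from \eqref{local}, we
obtain
\begin{equation}\label{system}
\alpha_{ij}+\rho_{i,j+1}-p_i\rho_{ij}=0,\qquad
1\le i\le N,\quad1\le j\le r .
\end{equation}
These are $rN$ affine linear equations on $\mathcal A_Q$.

The operator of a good triple with the given cycle is a solution.
Conversely, let $P$ be a solution. By Lemma \ref{apparent} and
Proposition \ref{orbit}, at each point of $X$ there is a unique lattice
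in $\cD/\cD P$ that gives a local triple of the required class. Outside
$T\cup Q$ it is spanned by $f_0,\dots,f_{r-1}$. These lattices define a
vector bundle $E$ with a connection and a section. The degree of the
divisor of $W$ is
$$\deg E+r(r-1)(g-1)=N-\sum_tw_t,$$
so $\deg E=d$. We conclude that \emph{the solutions of \eqref{system}
correspond bijectively to the isomorphism classes of good triples with
cycle} $\sum(q_i,p_i)$.
\end{say}

\begin{lem}\label{determinant}
For a general point of $S_N$ the determinant of \eqref{system} is not
zero.
\end{lem}

\begin{proof}
The condition is open and $S_N$ is irreducible, so it is enough to find
one such point. To $b=(b_j)\in\bigoplus_jH^0(K^j(D_j))$ attach, in a
coordinate chart, the function $\sum_jb_j(q)p^{r-j}$ of $(q,p)$. By
\eqref{count} these functions form a space of dimension $N$. Choosing
points one at a time, we find $(q_i,p_i)$, with the $q_i$ distinct and
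outside $T$, such that
\begin{equation}\label{general}
\sum_jb_j(q_i)p_i^{r-j}=0\ \text{ for all }i\quad\Longrightarrow\quad b=0 .
\end{equation}
We claim that the determinant is non-zero at $\sum(q_i,p_i/\lambda)$ for
small $\lambda\ne0$.

The linear part of \eqref{system} is defined on $H^0(\cW')$, where
$\rho_{i1}=0$. Since $H^1(\cW^k)=0$ for $k\ge2$, this space has a basis
consisting of
\begin{enumerate}
\item[(a)] lifts to $H^0(\cW^k)$ of a basis of $H^0(K^k(D_k))$, for
$1\le k\le r$;
\item[(b)] for each $i$ and each $2\le k\le r$, a section of $\cW^k(Q)$
with $\rho_{ik}=1$ and with all the other residues along $Q$ equal to
zero.
\end{enumerate}
Multiply the vectors (a) by $\lambda^{-k}$, the vectors (b) by
$\lambda^{1-k}$, and the equation $(i,j)$ by $\lambda^j$. A section of
$\cW^k(Q)$ has $\alpha_{ij}=0$ for $j<k$. Hence the matrix of the system
has a limit as $\lambda\to0$, and the limit is the matrix of
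$$b_j(q_i)+\rho_{i,j+1}-p_i\rho_{ij}=0 .$$
Here the unknowns are $b$ and the $\rho_{ij}$ with $2\le j\le r$, and
$\rho_{i1}=\rho_{i,r+1}=0$. Multiply by $p_i^{r-j}$ and sum over $j$.
The terms in $\rho$ cancel, and \eqref{general} gives $b=0$. Then
$\rho=0$ by induction on $j$. So the limit is invertible.
\end{proof}

\begin{say}
\emph{Proof of Theorem \ref{main}} (2). The determinant is non-zero if
and only if \eqref{system} has exactly one solution. By \ref{construct}
and Proposition \ref{fibres}, this happens if and only if there is a good
triple with the given cycle and with $h^0(E^*\otimes K)=0$, that is, with
$h^0(E)=1$. An endomorphism of such a connection multiplies the cyclic
section $s$ by a constant, so it is a scalar. Hence the connection is a
point of $\cM^0$. This describes the image and the inverse of $\App$,
and the image is not empty by Lemma \ref{determinant}.\qed
\end{say}

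\section{Some remarks on irreducibility and rationality}

\begin{say}
\emph{Proof of Corollary \ref{birational}.} By Theorem \ref{main} it is
enough to show that $\cM$ is irreducible.

Let $g\ge2$. We count dimensions of stacks, so that $\cM$ has pure
dimension $2N-1$. The stack of bundles of rank $r$ and degree $d$ is
irreducible of dimension $r^2(g-1)$. For $k>0$, the locus where
$h^0(\End E)=1+k$ has codimension greater than $k$; this is
[{\bf BD}, Proposition 2.1.2] applied to $PGL_r$. The connections with
the given types on such a bundle depend on at most
$$\sum_t\dim\fo_t+h^0(\End E\otimes K)=2\sum_tw_t+r^2(g-1)+1+k$$
parameters. So the part of $\cM$ over these loci has dimension less than
$2N-1$. If $h^0(\End E)=1$, the Fuchs relation is the only obstruction
to the existence of a connection with given polar parts. Over these
bundles $\cM$ is therefore an affine bundle over a fibration with the
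irreducible fibre $\prod_t\fo_t$. Hence $\cM$ is irreducible.

In case (2), generic means that the residues are of kind (D) and satisfy
the following condition: for $0<k<r$, no sum of $k$ eigenvalues from each
residue is an integer. Then every connection is irreducible, and the
Riemann--Hilbert correspondence identifies $\cM$ analytically with a
character variety with generic semisimple local monodromies. Such a
variety is connected if it is not empty ([{\bf HLR}]). Since $\cM$ is
smooth, it is irreducible.\qed
\end{say}

\begin{say}\label{degrees}
The restriction on the degree can usually be removed. At a pole of kind
(D), let a value $\nu$ occur $m$ times among the $\nu_a$. By Lemma
\ref{formal} and its proof, it defines a canonical direct summand of
rank $m$ of the formal lattice. Multiplying this summand by $z^{\pm1}$
is an elementary transformation. It replaces $\nu$ by $\nu\pm1/z$ and
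the degree $d$ by $d\mp m$, and it gives an isomorphism of moduli spaces.
So if the multiplicities at the poles of kind (D) have no common factor,
every degree can be brought to $r(g-1)+1$, and Theorem \ref{main}
applies.
\end{say}

\begin{cor}
Under the hypotheses of Corollary \ref{birational}, let
$\cM_\xi\subset\cM$ be the locus where the connection $\det(E,\nabla)$
is a given rank one connection $\xi$ with the polar parts $\tr\fo_t$.
Then $\cM_\xi$ is rational, of dimension $2N-2g$.
\end{cor}

\begin{proof}
Tensoring with holomorphic connections of rank one shows that all the
$\cM_\xi$ are isomorphic. So we may assume that the line bundle $\ell$
underlying $\xi$ is general. Let $\cM_\ell$ be the locus where
$\det E\cong\ell$. Then $\cM^0\cap\cM_\ell$ is dense in $\cM_\ell$. It is
the part of $\cM^0$ where $Q$ belongs to the linear system
$$\Bigl|\,\ell\otimes K^{r(r-1)/2}\Bigl(\sum_tw_t\,t\Bigr)\Bigr| .$$
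By \eqref{count} we have $N\ge g$, so this system is non-special, of
dimension $N-g$. Thus $\cM_\ell$ is birational to an affine bundle of
rank $N$ over an open subset of $\mathbb P^{N-g}$, with fibre
coordinates $p_i$.

The group $H^0(K)$ acts by $\nabla\mapsto\nabla+\eta$, and
$\cM_\ell=\cM_\xi\times H^0(K)$. This action fixes $Q$, and by
\eqref{peps} it sends $p_i$ to $p_i+\eta(q_i)$. Since $Q$ is
non-special, the action on the fibres is free. The quotient is an affine
bundle of rank $N-g$ over an open subset of $\mathbb P^{N-g}$, and it is
birational to $\cM_\xi$.
\end{proof}

\bigskip
\noindent{\bf References}
\medskip

{\small
\noindent[{\bf BD}] A. Beilinson, V. Drinfeld, Quantization of Hitchin's
integrable system and Hecke eigensheaves, preprint.

\noindent[{\bf B}] P. Boalch, Symplectic manifolds and isomonodromic
deformations, {\it Adv. Math.} {\bf 163} (2001), 137--205.

\noindent[{\bf DM}] B. Dubrovin, M. Mazzocco, Canonical structure and
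symmetries of the Schlesinger equations, {\it Comm. Math. Phys.}
{\bf 271} (2007), 289--373.

\noindent[{\bf GNR}] A. Gorsky, N. Nekrasov, V. Rubtsov, Hilbert
schemes, separated variables, and D-branes, {\it Comm. Math. Phys.}
{\bf 222} (2001), 299--318.

\noindent[{\bf HLR}] T. Hausel, E. Letellier, F. Rodriguez-Villegas,
Arithmetic harmonic analysis on character and quiver varieties II,
{\it Adv. Math.} {\bf 234} (2013), 85--128.

\noindent[{\bf H}] J. Hurtubise, Integrable systems and algebraic
surfaces, {\it Duke Math. J.} {\bf 83} (1996), 19--50.

\noindent[{\bf In}] M. Inaba, Moduli of parabolic connections on curves
and the Riemann--Hilbert correspondence, {\it J. Algebraic Geom.}
{\bf 22} (2013), 407--480.

\noindent[{\bf IS}] M. Inaba, M.-H. Saito, Moduli of unramified
irregular singular parabolic connections on a smooth projective curve,
{\it Kyoto J. Math.} {\bf 53} (2013), 433--482.

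\noindent[{\bf Iw}] K. Iwasaki, Fuchsian moduli on a Riemann surface:
its Poisson structure and Poincar\'e--Lefschetz duality,
{\it Pacific J. Math.} {\bf 155} (1992), 319--340.

\noindent[{\bf KLSS}] A. Komyo, F. Loray, M.-H. Saito, S. Szab\'o,
Canonical coordinates for moduli spaces of rank two irregular
connections on curves, preprint (2023).

\noindent[{\bf Oh}] M. Ohtsuki, On the number of apparent singularities
of a linear differential equation, {\it Tokyo J. Math.} {\bf 5} (1982),
23--29.

\noindent[{\bf Ok}] K. Okamoto, Isomonodromic deformation and Painlev\'e
equations, and the Garnier system, {\it J. Fac. Sci. Univ. Tokyo Sect.
IA Math.} {\bf 33} (1986), 575--618.

\noindent[{\bf OR}] A. Okounkov, E. Rains, Noncommutative geometry and
Painlev\'e equations, {\it Algebra Number Theory} {\bf 9} (2015),
1363--1400.

\noindent[{\bf Os}] T. Oshima, Fractional calculus of Weyl algebra and
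Fuchsian differential equations, {\it MSJ Memoirs} {\bf 28} (2012).

\noindent[{\bf W}] W. M. Wonham, On pole assignment in multi-input
controllable linear systems, {\it IEEE Trans. Automat. Control}
{\bf 12} (1967), 660--665.
\par}

\end{document}
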